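# Momentum dependence of the damping rate at the infrared non-thermal fixed point of scalar field theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Highly occupied scalar theories approach a non-thermal fixed point (NTFP) at low momenta. Its equal-time properties are described by Large-$N$ kinetic theory, while the lifetime of its quasiparticles has been known only from lattice simulations. We compute the damping rate analytically for $U(N)$ and $O(N)$ theories at next-to-leading order in $1/N$. We show that it is linear in momentum above the inverse coherence length $1/\ell$, which explains the behavior seen on the lattice, and we determine the slope from the equal-time correlator. The slope obeys a sharp lower bound that involves only $\ell$. For exponentially decaying coherence the bound is saturated and the full momentum dependence follows in closed form. It changes sign at low momenta, where modes are amplified.

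## 1. Introduction

Isolated quantum fields with large occupation numbers can lose the memory of their initial state long before they thermalize. They then evolve self-similarly near an NTFP [1, 2]. For scalar fields in three spatial dimensions, which model ultra-cold atoms and the Early Universe, the infrared distribution function follows

$$f(t,p)=t^{\alpha}f_s(t^{\beta}p),\qquad \alpha=\tfrac32,\quad \beta=\tfrac12 . \tag{1}$$

Large-$N$ kinetic theory reproduces these exponents [3]. It also yields a scaling function with a plateau and a $p^{-\kappa}$ tail, where $\kappa=4$ [4, 5, 6]. Lattice simulations give $\kappa\simeq 4$–$4.5$ [1].

### Damping rates at non-thermal fixed points

The spectral function carries information beyond $f$. Its quasiparticle peak has the form $[(\omega-\omega_p)^2+\gamma^2]^{-1}$, with damping rate $\gamma(t,p)$. The review [1] presents the first momentum-resolved damping rates at a gluonic NTFP, obtained numerically in [7], and proposes the same study for $O(N)$ scalars.

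That study was carried out in [8], following work on the one-component Bose gas [9]. For $N\ge3$ a Lorentzian peak with free dispersion dominates. Its width scales as $t^{-1}$ times a function of $t^{1/2}p$ and is approximately linear in $p$. Later simulations identified the different excitations at $N=1$ [10], and Large-$N$ kinetic theory has been developed further for massless fields [11] and for stationary turbulence [12]. To our knowledge, the momentum dependence of the width has not been derived. Scaling alone does not fix it, since any function of $t^{1/2}p$ is allowed.

### Main results

Let $n$ be the density per field component and $\int_{\mathbf q}=\int d^3q/(2\pi)^3$. The coherence function and Mandel's coherence length [13] are

$$g_1(r)=\frac1n\int_{\mathbf q}f(q)\,e^{i\mathbf q\cdot\mathbf r},\qquad \ell=2\int_0^\infty g_1(r)^2\,dr . \tag{2}$$

We set $\nu=1$ for the non-relativistic $U(N)$ theory and $\nu=2$ for the $O(N)$ theory at momenta below its effective mass. The mass is called $m$ in both cases. For smooth positive distributions with $\kappa\ge4$, as specified in (14), we derive

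$$\boxed{\;\gamma(t,p)=\frac{\nu c}{N}\,\frac{p}{m\,\ell(t)}+O\!\left(\frac{1}{Nm\ell^2}\right)\;} \tag{3}$$

with an error that is uniform in $p$. The coefficient is

$$c=\frac{\ell}{\pi}\int_{-\infty}^{\infty}\sin^2\delta(v)\,dv\;\ge\;1,\qquad \delta(v)=\arg\Big[i\int_0^\infty g_1(r)\,e^{ivr}dr\Big]. \tag{4}$$

Equality holds if and only if $g_1=e^{-r/\ell}$. For this profile the $U(N)$ rate at all momenta is

$$\gamma=\frac{1}{\pi Nm\ell^2}\left[2y-3+\frac{(y-1)^2}{x^2}\right],\qquad y=\frac{1+x^2}{x}\arctan x,\quad x=p\ell . \tag{5}$$

The $O(N)$ theory has the additional term (22).

### Content and outline

In Sec. 2 we reduce the damping rate to a double integral. Its momentum dependence is derived in Sec. 3. In Sec. 4 we give a geometric interpretation, and in Sec. 5 we summarize and state the limitations.

## 2. The damping rate in Large-$N$ kinetic theory

### 2.1 Collision integral in the infrared

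We start from the collision integrals at next-to-leading order (NLO) in $1/N$ [3, 4, 5]. As in the derivation of (1), we keep the terms of highest order in $f$ and replace the resummed coupling $g/(1+g\Pi)$ by $1/\Pi$. With $\omega_p=p^2/2m$,

$$\partial_tf_p=\frac1N\int d\Omega\;\mathcal W\,\big[(f_p+f_q)f_{p'}f_{q'}-f_pf_q(f_{p'}+f_{q'})\big],\qquad \mathcal W=\frac1{|\Pi_t|^2}+\frac{\nu-1}{2|\Pi_s|^2}. \tag{6}$$

Here $\int d\Omega=\int_{\mathbf q,\mathbf p',\mathbf q'}(2\pi)^4\delta^3(\mathbf p+\mathbf q-\mathbf p'-\mathbf q')\,\delta(\omega_p+\omega_q-\omega_{p'}-\omega_{q'})$. The one-loop functions are

$$\Pi_t=\int_{\mathbf l}\frac{f_{\mathbf l}-f_{\mathbf l+\mathbf k}}{\omega_{\mathbf l+\mathbf k}-\omega_{\mathbf l}-(\omega_p-\omega_{p'})-i0},\qquad 
\Pi_s=\int_{\mathbf l}\frac{f_{\mathbf l}}{\omega_{\mathbf l}+\omega_{\mathbf P-\mathbf l}-(\omega_p+\omega_q)-i0}, \tag{7}$$

with $\mathbf k=\mathbf p-\mathbf p'$ and $\mathbf P=\mathbf p+\mathbf q$.

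For the $U(N)$ interaction $\frac{g}{2N}(\psi^\dagger\psi)^2$, only $\Pi_t$ appears. For the $O(N)$ interaction $\frac{\lambda}{24N}(\varphi_a\varphi_a)^2$, Eq. (6) is the low-momentum limit of Eqs. (19)–(21) of [4], with $g=\lambda/12m^2$. There each of the $s$, $t$ and $u$ channels has weight $g^2/2N$, and the last two are equal. We keep the $s$ channel because it scales in the same way as the others.

The damping rate is half the difference of the on-shell loss and gain self-energies [14]. It is read off by writing (6) as

$$\partial_tf_p=S_p-2\gamma(p)f_p,\qquad \gamma(p)=\frac1{2N}\int d\Omega\;\mathcal W\,\big[f_q(f_{p'}+f_{q'})-f_{p'}f_{q'}\big], \tag{8}$$

where $S_p=N^{-1}\int d\Omega\,\mathcal W f_qf_{p'}f_{q'}>0$. Splitting $\mathcal W$ into its two terms gives $\gamma=\gamma^{(t)}+(\nu-1)\gamma^{(s)}$.

### 2.2 Reduction to a double integral

For isotropic $f$, write $f(p)=8\pi^2n\,\phi(p^2)$ and define

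$$G(u)=\int_{u^2}^\infty\phi(\epsilon)\,d\epsilon,\qquad \chi(u)=\int_{-\infty}^\infty\frac{G(z)\,dz}{z-u-i0}=i\int_0^\infty g_1(r)\,e^{iur}dr . \tag{9}$$

The function $G$ is the distribution of one Cartesian momentum component, with $\int G=1$. We have $\operatorname{Im}\chi=\pi G$, $\arg\chi=\delta$ and $\chi(-u)=-\chi(u)^*$. Both channels will be expressed through

$$W(u,v)=\frac{(u-v)^2}{|\chi(u)-\chi(v)|^2}=W(-u,-v). \tag{10}$$

**The $t$ channel.** Let $u=\mathbf p\cdot\hat{\mathbf k}$ and $v=\mathbf p'\cdot\hat{\mathbf k}$, so that $k=u-v$. Integrating (7) over the components transverse to $\mathbf k$ gives $\Pi_t=mn[\chi(v)-\chi(u)]/k$. Hence $|\Pi_t|^{-2}=W/(mn)^2$.

Energy conservation gives $p'^2=p^2-u^2+v^2$, $q^2=s+v^2$ and $q'^2=s+u^2$, where $s$ is the squared transverse part of $\mathbf q$. The measure is

$$\int d\Omega=\frac{m}{16\pi^3p}\int_{-p}^pdu\int_{-\infty}^udv\,(u-v)\int_0^\infty ds .$$

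The symmetry in (10) maps $u<0$ to $u>0$, and we obtain

$$\gamma^{(t)}=\frac{2\pi}{Nmp}\int_0^pdu\int_{-\infty}^\infty dv\,|u-v|\,W\,[E+\Phi], \tag{11}$$

where

$$E=\phi\big(|p^2-u^2|+v^2\big)\,[G(v)-G(u)],\qquad \Phi=\int_0^\infty\phi(s+u^2)\,\phi(s+v^2)\,ds . \tag{12}$$

**The $s$ channel.** Let $k=|\mathbf p-\mathbf q|/2$, $u=k+P/2$ and $v=k-P/2$. The denominator of $\Pi_s$ is $[(\mathbf l-\mathbf P/2)^2-k^2-i0]/m$, and $(\mathbf l^2-k^2-i0)^{-1}$ is the Fourier transform of $e^{ikr}/4\pi r$. Therefore

$$\Pi_s=mn\int_0^\infty dr\,g_1(r)\,e^{ikr}\,\frac{2\sin(Pr/2)}{P}=\frac{mn}{P}[\chi(v)-\chi(u)].$$

Since $P=u-v$, again $|\Pi_s|^{-2}=W/(mn)^2$.

All four momenta lie between $|v|$ and $u$, with $p^2+q^2=p'^2+q'^2=u^2+v^2$. The measure is

$$\int d\Omega=\frac{m}{16\pi^3p}\int_p^\infty du\int_{-p}^pdv\,(u+v)\int_{v^2}^{u^2}d(p'^2).$$

With the same function $E$ and $\bar\epsilon=(u^2+v^2)/2$, this gives

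$$\gamma^{(s)}=\frac{2\pi}{Nmp}\int_p^\infty du\int_{-p}^pdv\,(u+v)\,W\,[E-\Psi],\qquad \Psi=\int_{v^2}^{\bar\epsilon}\phi(\epsilon)\,\phi(2\bar\epsilon-\epsilon)\,d\epsilon. \tag{13}$$

At the NTFP, $\phi(t,\epsilon)=\ell^3\phi_s(\ell^2\epsilon)$ with $\ell\propto t^{1/2}$. Equations (11) and (13) then show that $Nm\ell^2\gamma$ depends only on $p\ell$, which is the scaling observed in [8].

## 3. Momentum dependence of the damping rate

We use units with $\ell=1$. We assume that $\phi$ is continuously differentiable on $[0,\infty)$ and satisfies

$$0<\phi(\epsilon)\le C(1+\epsilon)^{-2},\qquad |\phi'(\epsilon)|\le C(1+\epsilon)^{-3}. \tag{14}$$

This covers a plateau followed by a tail with $\kappa\ge4$. The distribution need not be monotonic or solve the fixed-point equation. Constants $C$ depend only on $\phi$, and $\langle u\rangle=1+|u|$.

By (14), $G$ is even and strictly decreasing in $|u|$, and $|G^{(j)}(u)|\le C\langle u\rangle^{-2-j}$ for $j=0,1,2$.

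### 3.1 Bounds on the effective coupling

Set $H=-1/\chi$ and $h(u)=H(u)-u$. Both are continuously differentiable, because $\chi$ is and $\operatorname{Im}\chi>0$. We first show that $h$ is bounded and that $h'\to0$ at infinity.

Let $b(z)=z^2G(z)$. For $u>0$, the evenness and normalization of $G$ give

$$\chi(u)=-\frac1u+\frac{K(u)}{u^2},\qquad K(u)=i\pi b(u)+2\int_0^\infty\frac{b(uz)-b(u)}{z^2-1}\,dz ,$$

where we used $\mathrm{PV}\!\int_0^\infty dz/(z^2-1)=0$. Since $zb'(z)$ is bounded, $|b(uz)-b(u)|\le C|\ln z|$, so $K$ is bounded. The same argument with $zb'$ in place of $b$ shows that $uK'$ is bounded. Thus $h=K/(1-K/u)$ is bounded and $h'=O(1/u)$. Negative $u$ follows by symmetry.

Now write

$$W=\frac{|H(u)|^2|H(v)|^2}{|\Delta|^2},\qquad \Delta=\frac{H(u)-H(v)}{u-v}=1+\frac{h(u)-h(v)}{u-v}.$$

The function $\Delta$ is continuous. It tends to 1 as $|u|+|v|\to\infty$, since then either $|u-v|$ is large or $h'$ is small between $u$ and $v$. It also has no zeros:

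- For $u\ne v$, the equation $\chi(u)=\chi(v)$ requires $G(u)=G(v)$. Hence $v=-u$ and $\operatorname{Re}\chi(u)=0$. But $\operatorname{Re}\chi(u)=\int_0^\infty[G(u+z)-G(u-z)]\,dz/z<0$ for $u>0$.
- For $u=v\neq0$, we have $\operatorname{Im}\chi'(u)=\pi G'(u)\ne0$.
- For $u=v=0$, we have $\operatorname{Re}\chi'(0)=-2\int\phi(z^2)\,dz<0$.

Therefore $|\Delta|$ has a positive lower bound. It follows that

$$W\le C\langle u\rangle^2\langle v\rangle^2\quad\text{for all }u,v, \tag{15}$$

$$W=u^2|H(v)|^2\,[1+O(1/u)]\quad\text{for }|v|\le u/2,\ u\to\infty. \tag{16}$$

### 3.2 The linear law

We show that each channel satisfies

$$Nm\,\gamma^{(t,s)}=\Gamma p+O(1),\qquad \Gamma=\pi\int_{-\infty}^\infty G^2|H|^2\,dv=\frac1\pi\int_{-\infty}^\infty\sin^2\delta\,dv . \tag{17}$$

This is (3) with $c=\Gamma\ell$. Let $M=\max(u,|v|)$ and $\mu=\min(u,|v|)$. The weights $|u\mp v|$ in (11) and (13) are at most $2M$. The estimates below include the prefactor $1/p$.

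**(i) The region $M>2\langle p\rangle$.** Here $\mu\le p$. For $\kappa=4$ the two terms in each bracket diverge separately, so we combine them:

$$E+\Phi=\int_{u^2}^\infty\phi(\epsilon)\big[\phi(\epsilon-u^2+v^2)-\phi(p^2-u^2+v^2)\big]d\epsilon+\phi(p^2-u^2+v^2)\,G(v),$$

$$E-\Psi=\int_{v^2}^{\bar\epsilon}\phi(\epsilon)\big[\phi(2\bar\epsilon-p^2)-\phi(2\bar\epsilon-\epsilon)\big]d\epsilon+\phi(2\bar\epsilon-p^2)\int_{\bar\epsilon}^{u^2}\phi(\epsilon)\,d\epsilon .$$

The arguments inside the square brackets are at least $M^2/2$. By (14), each square bracket is bounded by

$$C\min\big(M^{-4},\,|\epsilon-p^2|M^{-6}\big)\le CM^{-5}(\sqrt\epsilon+p).$$

Moreover $\int_{\mu^2}^\infty\phi(\epsilon)(\sqrt\epsilon+p)\,d\epsilon\le C\langle p\rangle\langle\mu\rangle^{-2}$, and the last term in each line is $O(M^{-6})$. Both lines are therefore bounded by $C\langle p\rangle\langle\mu\rangle^{-2}M^{-5}$.

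With (15), the integrand is at most $C\langle p\rangle/M^2$. Its integral over $M$ is $O(1)$, and the remaining variable ranges over a length of at most $2p$. This region contributes $O(1)$, and the integrals (11) and (13) converge absolutely.

For $p\le1$, the rest of the domain has area $O(p)$ and a bounded integrand, so $\gamma$ is bounded. From now on we take $p\ge1$ and $M\le2\langle p\rangle$.

**(ii) The terms $\Phi$ and $\Psi$.** Both are at most $C\langle M\rangle^{-4}\langle\mu\rangle^{-2}$, so their integrands are at most $C/\langle M\rangle$. They contribute at most $Cp^{-1}\iint du\,dv/\langle M\rangle=O(1)$.

**(iii) The term $E$ outside the strip $|v|<p/4$, $u>p/2$.** Here the argument of $\phi$ in $E$ is at least $p^2/16$, so $|E|\le Cp^{-4}\langle\mu\rangle^{-2}$. The integrand is $O(1/p)$ on an area $O(p^2)$, and the contribution is $O(1)$.

**(iv) The term $E$ inside the strip.** Substitute $s=|p^2-u^2|$. This variable runs from 0 to a value $s_*$ between $3p^2/4$ and $15p^2$, and

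$$\int du\,\phi(s+v^2)\le G(v)/p .$$

We make three simplifications.

- The part of $E$ containing $G(u)=O(p^{-2})$ contributes at most $Cp^{-1}\int_{|v|<p/4}\langle v\rangle^2G(v)\,dv=O(1)$.
- The correction in (16) contributes at most $C\int\langle v\rangle^2G(v)^2dv=O(1)$.
- After these are removed, the term $\mp v$ in the weight is odd in $v$ and integrates to zero.

What remains is

$$\frac{\pi}{p}\int_{|v|<p/4}dv\,|H(v)|^2G(v)\int_0^{s_*}ds\,(p^2\mp s)\,\phi(s+v^2). \tag{18}$$

The inner integral equals $p^2G(v)$ up to an error of at most

$$C\int_0^\infty\min(s,p^2)\,\phi(s+v^2)\,ds\le Cp^{1/2}\int_0^\infty s^{3/4}\phi(s+v^2)\,ds\le C\big(p/\langle v\rangle\big)^{1/2}.$$

Since $|H|^2G$ is bounded, this error adds $O(1)$ to (18). Extending the $v$ integral to the real line costs another $O(1)$, because $G^2|H|^2=O(v^{-2})$. This proves (17).

In the strip, $\mathbf q$ and one outgoing momentum are soft, while the other outgoing momentum is close to $\mathbf p$. The dominant process thus replaces a fast quantum by one of another field component with almost the same momentum. This ends the life of the quasiparticle but hardly changes $f$. For this reason $\gamma\propto p\,t^{-1/2}$ can greatly exceed the rate $1/t$ at which $f$ evolves.

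### 3.3 A sharp lower bound on the slope

Let $\sigma=\operatorname{Im}H=\pi G/|\chi|^2$. The definition of $\Gamma$, the normalization of $G$, and Plancherel's theorem applied to (9) give

$$\int|\chi|^2\sigma^2\,dv=\pi\Gamma,\qquad\int|\chi|^2\sigma\,dv=\pi,\qquad\int|\chi|^2dv=\pi\ell .$$

Expanding the square below, we obtain the identity

$$\Gamma=\frac1\ell+\frac1\pi\int_{-\infty}^\infty|\chi(v)|^2\Big(\sigma(v)-\frac1\ell\Big)^2dv . \tag{19}$$

Hence $c\ge1$, with equality exactly when $\sigma=1/\ell$ everywhere.

The function $H$ extends analytically to the upper half-plane, where it has a positive imaginary part. It is continuous up to the real axis, and $H(z)/z\to1$ as $z\to i\infty$. By the Nevanlinna representation, $\sigma$ determines $H$ up to a real constant, which vanishes because $H(-u)=-H(u)^*$. So $\sigma=1/\ell$ is equivalent to $H=u+i/\ell$, that is, to $g_1=e^{-r/\ell}$. This proves (4).

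The excess in (19) is quadratic in the deviation from this case. As an example, take $f\propto(p^2+a^2)^{-3}$, whose tail $\kappa=6$ is much steeper than any reported above. Then $g_1=(1+ar)e^{-ar}$ and

$$\sin^2\delta=\frac{4a^6}{(v^2+a^2)^2(v^2+4a^2)} .$$

This gives $\Gamma=4a/9$ and $\ell=5/(2a)$, so $c=10/9$.

### 3.4 Closed form at all momenta

Exponential coherence corresponds to $f\propto(p^2+\ell^{-2})^{-2}$. This is the $\kappa=4$ member of a standard parametrization of the scaling function, Eq. (23) of [10]. Set

$$A=1+v^2,\qquad B=1+u^2,\qquad Z=1+p^2 .$$

Then $\pi\phi=(1+\epsilon)^{-2}$, $\pi G(u)=1/B$ and $W=AB$.

**The $t$ channel.** Combining $v$ with $-v$ in (11) gives

$$\gamma^{(t)}=\frac{4}{\pi Nmp}\int_0^pdu\int_0^\infty dv\,\max(u,v)\left[J+\frac{B-A}{(Z-B+A)^2}\right],$$

$$J=\frac{A+B}{(A-B)^2}-\frac{2AB\ln(A/B)}{(A-B)^3}.$$

The function $J$ is symmetric in $A$ and $B$. Differentiation confirms that

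$$\int_B^{RB}J\,dA=j(R)\equiv\frac{R^2\ln R}{(R-1)^2}-\frac1{R-1}-\frac32 .$$

For $v>u$ we use $v\,dv=dA/2$. The integral of the square bracket over $A>B$ is $\ln R-\frac12$, with $R=Z/B$. For $v<u$ we use $u\,du=dB/2$. The integral over $A<B<Z$ is $j(R)+R-1-\ln R$, with $R=Z/A$. Calling the remaining variable $p\xi$ in both cases, we find

$$\gamma^{(t)}=\frac{2}{\pi Nm}\int_0^1d\xi\,\Big[j(R)+R-\frac32\Big],\qquad R=\frac{1+p^2}{1+p^2\xi^2}. \tag{20}$$

The integral of $R$ is the function $y$ in (5). For the other term,

$$\int_0^1j(R)\,d\xi=\frac{Z^2}{p^4}\,I-\frac12,\qquad I=\int_0^1\frac{\ln R-p^2(1-\xi^2)/Z}{(1-\xi^2)^2}\,d\xi .$$

Differentiating under the integral gives $dI/d(p^2)=pZ^{-2}\arctan p$, and $I$ vanishes at $p=0$. With $p=\tan\vartheta$, this integrates to

$$I=\tfrac12\big(\vartheta^2-2\vartheta\sin\vartheta\cos\vartheta+\sin^2\vartheta\big).$$

Thus $\int_0^1 j\,d\xi=(y-1)^2/2p^2$, and (20) becomes (5). Its limits are

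$$\pi Nm\ell^2\,\gamma^{(t)}=\begin{cases}-1+\frac{16}{9}x^2+O(x^4),&x\ll1,\\[2pt] \pi x-5+\frac{\pi^2}{4}+O(1/x),&x\gg1.\end{cases} \tag{21}$$

The second line agrees with (3) for $c=1$. Both $y$ and $(y-1)/x$ increase with $x$, so the rate is monotonic. Its only zero is at $p\ell\approx0.80$.

**The $s$ channel.** Partial fractions give

$$\pi^2AB\,\Psi=\frac{B-A}{(A+B)^2}+\frac{2AB\ln(B/A)}{(A+B)^3}=\frac{\partial}{\partial B}\left[\frac{B^2\ln(B/A)}{(A+B)^2}+\frac{A}{A+B}\right],$$

while $\pi^2AB\,E=(B-A)/(A+B-Z)^2$. The term odd in $v$ drops out of (13). Integrating over $B>Z$ and restoring $\ell$, we obtain

$$\gamma^{(s)}=\frac{2}{\pi Nm\ell^2}\int_0^1d\xi\left[R-2+\frac{R^2\ln R}{(R+1)^2}+\frac1{R+1}\right],\qquad R=\frac{1+x^2}{1+x^2\xi^2}. \tag{22}$$

This rate has the same value at $p=0$ and the same asymptotic slope as $\gamma^{(t)}$.

### 3.5 Amplification of the zero mode

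The negative value in (21) is not special to the exponential profile. Let $w(\epsilon)=W(0,\sqrt\epsilon)$, and cut the remaining integral in (11) or (13) at $\epsilon=\Lambda$ after taking $p\to0$. In each term we use the two arguments $\epsilon_1<\epsilon_2$ of $\phi$ as variables. Replacing the cutoff by $\epsilon_2<\Lambda$ changes the result by $O(\ln\Lambda/\Lambda)$, by (14) and (15). For $\Lambda\to\infty$ we therefore have

$$\gamma^{(t)}(0)=\frac{2\pi}{Nm}\iint_{\epsilon_1<\epsilon_2}\phi(\epsilon_1)\phi(\epsilon_2)\,[w(\epsilon_2-\epsilon_1)-w(\epsilon_2)]\,d\epsilon_1d\epsilon_2,$$

$$\gamma^{(s)}(0)=\frac{2\pi}{Nm}\iint_{\epsilon_1<\epsilon_2}\phi(\epsilon_1)\phi(\epsilon_2)\,[w(\epsilon_2)-w(\epsilon_2+\epsilon_1)]\,d\epsilon_1d\epsilon_2 .$$

Both are negative whenever $w$ is increasing, that is, whenever screening weakens with momentum. For $w=1+\epsilon$ and the exponential profile, each equals $-1/(\pi Nm)$, which independently confirms (21) and (22) at $p=0$.

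At the NTFP, $\theta=-t\,\gamma(t,0)$ is a constant. The quasiparticle amplitude $\exp(-\int_{t'}^t\gamma)$ of the zero mode is then $(t/t')^\theta$. Inserting (1) into (8) gives

$$\theta=\frac34-\frac{t\,S_0}{2f(t,0)}<\frac34 .$$

In addition, $\theta>0$ if $w$ is increasing.

## 4. Geometric interpretation

The argument in this section is heuristic and was not used above.

Locally, the $U(N)$ field is a condensate pointing along a unit vector $z(\mathbf x)\in\mathbb C^N$. Modes with quadratic dispersion are polarized orthogonally to $z$ [6]. A fast wave packet stays orthogonal to $z$ along its path and is parallel transported, $d\psi=-z\,(dz^\dagger\psi)$. This is a non-Abelian Berry phase [15], whose Abelian version is known for magnons in magnetic textures [16].

Averaging over textures dephases the packet by a fixed amount per unit length, so the rate is proportional to the velocity. A similar velocity dependence occurs in the classical Heisenberg chain [17] and for damping by static magnetic fields in hot gauge theories [18]. In the $O(N)$ theory the packet must be orthogonal to both $z$ and $z^*$, which accounts for $\nu=2$.

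This picture also checks the normalization of (3). Suppose that $z$ performs Brownian motion on the unit sphere along the path, with variance $D$ per unit length in each real direction. Then $g_1=e^{-r/\ell}$ with $1/\ell=(N-\frac12)D$. Read in the Stratonovich sense, the transport equation has the Itô drift $-\frac12\langle dz\,dz^\dagger\rangle\psi=-D\psi\,dr$. The mean amplitude therefore decays at the rate $p/[(N-\frac12)m\ell]$. At large $N$ this agrees with (3) for $c=1$.

## 5. Conclusion

We have derived the momentum dependence of the damping rate at the infrared scalar NTFP from Large-$N$ kinetic theory. For $p\ell\gg1$ the rate is linear in $p$ and falls as $t^{-1/2}$, which explains the linear width found in [8]. Its slope is a universal multiple of $1/(Nm\ell)$, fixed by the equal-time correlator and bounded sharply from below. For a given profile, the $U(N)$ and $O(2N)$ theories have the same slope. Equation (3) also shows that $|\gamma|/\omega_p\ll1$ for $p\ell\gg N^{-1/2}$, so the quasiparticle assumption is self-consistent in this range.

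The results hold at NLO in $1/N$ and in the infrared limit (6), which omits scattering off the ultraviolet cascade and off Bogoliubov modes. We have not proved that the fixed point exists or that it satisfies (14); for this we rely on the numerical solution in [4]. We also do not claim that the exponential profile solves the fixed-point equation. Equations (5) and (22) are exact for that profile, while (3) and (4) apply to every profile obeying (14).

We have made no quantitative comparison with lattice data. Such a test needs no fit parameter, because $c$, $\ell$ and $\gamma$ can all be measured in the same simulation. Repeating it at different $N$ would show directly how far the Large-$N$ description of the spectrum extends.

## References

[1] K. Boguslavski, *Understanding the dynamics of field theories far from equilibrium*, arXiv:1811.07171.

[2] J. Berges, A. Rothkopf and J. Schmidt, Phys. Rev. Lett. **101** (2008) 041603.

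[3] A. Piñeiro Orioli, K. Boguslavski and J. Berges, Phys. Rev. D **92** (2015) 025041.

[4] R. Walz, K. Boguslavski and J. Berges, Phys. Rev. D **97** (2018) 116011, arXiv:1710.11146.

[5] I. Chantesana, A. Piñeiro Orioli and T. Gasenzer, Phys. Rev. A **99** (2019) 043620.

[6] A. N. Mikheev, C.-M. Schmied and T. Gasenzer, Phys. Rev. A **99** (2019) 063622.

[7] K. Boguslavski, A. Kurkela, T. Lappi and J. Peuron, Phys. Rev. D **98** (2018) 014006.

[8] K. Boguslavski and A. Piñeiro Orioli, Phys. Rev. D **101** (2020) 091902, arXiv:1911.04506.

[9] A. Piñeiro Orioli and J. Berges, Phys. Rev. Lett. **122** (2019) 150401.

[10] V. Noel, T. Gasenzer and K. Boguslavski, arXiv:2503.01771.

[11] V. Noel, C. Huang, A. N. Mikheev and J. Berges, arXiv:2609.26491.

[12] V. Rosenhaus and D. Schubring, arXiv:2610.19130.

[13] L. Mandel, Proc. Phys. Soc. **74** (1959) 233.

[14] H. A. Weldon, Phys. Rev. D **28** (1983) 2007.

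[15] F. Wilczek and A. Zee, Phys. Rev. Lett. **52** (1984) 2111.

[16] V. K. Dugaev, P. Bruno, B. Canals and C. Lacroix, Phys. Rev. B **72** (2005) 024456.

[17] G. Reiter and A. Sjölander, Phys. Rev. Lett. **39** (1977) 1047; J. Phys. C **13** (1980) 3027.

[18] R. D. Pisarski, Phys. Rev. D **47** (1993) 5589.
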